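# A Proof That Low-Dimensional Chaos Is Projected from Spatio-temporal Dynamics in a Model for Plastic Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the stress in the Ananthakrishna model of serrated flow can be low-dimensionally chaotic while the number of positive Lyapunov exponents grows with the number $N$ of sites. The evidence so far has been numerical. We first derive, with convergence of derivatives, a limit in which deformation proceeds by isolated bursts. In this limit an exact sum rule gives the mean deviation of successive stress values from a one-dimensional map. We then find a parameter regime in which this map is uniformly expanding and the mean deviation is arbitrarily small, while almost every orbit in a trapping region has $N$ positive exponents. Before the limit is taken, the model equations have hyperbolic sets with exactly $N$ positive exponents and Lyapunov dimension between $N+1$ and $N+2$. On these sets the bursts visit the sites in a freely prescribed order, and the stress peaks follow an orbit of the map for all time.

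## I. Introduction

A spatial average can look much simpler than the system that produces it. One example is the mean field of globally coupled chaotic maps, which can be low-dimensional above a small noise scale [1]. Another is the serrated stress of an alloy deformed at constant strain rate, known as the Portevin–Le Chatelier (PLC) effect [2]. For coupled maps, microscopic and macroscopic instability have recently been separated rigorously, although in the class worked out there the mean field is stable [3].

The Ananthakrishna (AK) model describes the PLC effect through three dislocation densities [2,4]. Its space-independent version has relaxation oscillations and numerically observed chaos [4,5]. Sarmah and Ananthakrishna [6] simulated the extended model at low strain rates. They found a Lyapunov dimension proportional to the system size, while the stress had correlation dimension near 2.15. They explained this by an approximate closure for the averaged densities, which uses a Gaussian burst profile and fitted factors and has no error estimate. They also conjectured that a one-to-one correspondence between bursts and stress drops suffices for such a projection. Later work extended the simulations to the whole instability range [7]. We know of no proof of either half of this coexistence.

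Here we prove both halves in an asymptotic regime of the same equations, and bound the error of the projection. The variable that closes the dynamics is the yield threshold of the weakest site. A burst resets that threshold by an expanding map. The sites take turns at being the weakest, so each acquires an unstable direction, while the stress records an almost unbroken orbit of one map.

Several ingredients have precedents. Updating the weakest site by a chaotic map is the rule of deterministic Bak–Sneppen models [8], where it is postulated rather than derived. The square-root singularity of our map is the one found by Nordmark for grazing impacts [9]. The treatment of the singular limit follows the theory of relaxation oscillations [10–12].

## II. The Ananthakrishna Model and Its Burst Limit

We take the equations of Ref. [6] on $N\ge2$ interior sites and write $b$ for their $b_0$. Let $\rho_m,\rho_{im},\rho_c$ be the mobile, immobile and Cottrell densities, $\phi$ the stress, $\dot\epsilon_a$ the applied strain rate and $d$ the elastic modulus. Put

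$$X_j=b\rho_m(j),\quad y_j=\rho_{im}(j),\quad Z_j=b\rho_c(j),\quad p=\phi^m,$$
$$\kappa=\frac{d}{bN},\quad E=N\dot\epsilon_a,\quad g(p)=mp^{2-1/m}.$$

The equations become, without approximation,

$$
\begin{aligned}
\dot X_j&=X_j(p-a-y_j-X_j)+by_j+Dp\,\frac{X_{j+1}-2X_j+X_{j-1}}{y_j},\\
\dot y_j&=X_j(X_j-y_j)+aZ_j-by_j,\\
\dot Z_j&=c(X_j-Z_j),\\
\dot p&=\kappa g(p)\Big(bE/p-\sum_jX_j\Big),
\end{aligned}\tag{1}
$$

with $X_0=X_{N+1}=0$. We call $q_j=a+y_j$ the *threshold* of site $j$ and $w_j=q_j-p$ its *gap*. We refer to $p$ as the stress.

The *burst limit* is $b,D\to0$ with $\kappa$ and $E$ fixed. It describes low strain rates, since $b\dot\epsilon_a\to0$. At $b=0$ the set $\mathcal M=\{X=Z=0\}$ consists of equilibria. For $D=0$ their normal eigenvalues are $-w_j$ and $-c$. Two kinds of motion alternate.

*Reloading.* While all gaps are positive, $X_j$ and $Z_j$ equal $bx_j$ to leading order, where $x_j=y_j/w_j$. In the time $\tau=bt$,

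$$\frac{dq_j}{d\tau}=-f_j,\qquad \frac{dp}{d\tau}=\kappa g(p)\Big(E/p-\sum_jx_j\Big),\tag{2}$$

where

$$f_j=x_j(2y_j-p)=\frac{(p-a+w_j)(p-2a+2w_j)}{w_j}.$$

*Bursting.* An *onset* occurs when a gap $w_j$ reaches zero. Site $j$ then follows Eq. (1) with $b=D=0$, and the other sites are frozen. If the burst starts at stress $p$ and returns to $\mathcal M$, it leaves the stress at some value $Q(p)<p$ and the threshold $q_j$ at some value $P(p)$. These functions involve one site only. They depend on $a,c,m,\kappa$ and not otherwise on $N$.

An orbit is *regular* if three conditions hold: exactly one gap vanishes at each onset, $\nu(p):=p-2a-\kappa g(p)>0$ there, and each burst ends with all gaps positive. Let $j_n$ and $p_n$ be the site and the stress at the $n$th onset. The state there is the vector $\mathbf q$, with $p_n=\min_jq_j$. Let $F$ be the map from one onset state to the next.

Place a small section across each burst orbit just after its onset, and let $\iota$ send an onset state to its point on the section. Let $\Psi$ follow a point of a section down to $\mathcal M$, and then by Eq. (2) to the next onset. Thus $F=\Psi\circ\iota$.

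**Lemma 1.** *Near a compact family of regular orbit segments, the section-to-section maps of Eq. (1) converge in $C^1$ to $\iota\circ\Psi$ as $b,D\to0$.*

Results of this kind are classical for systems in standard slow-fast form [11]. We give a proof for Eq. (1).

*Proof.* Treat $D$ as a variable with $\dot D=0$. By Fenichel's theorem [10], a compact attracting part of $\mathcal M$ persists as a locally invariant manifold with a stable foliation, both smooth in $b$. The flow on it in time $\tau$ converges smoothly to the reduced flow. Transverse displacements and their derivatives become exponentially small in $1/b$. This settles everything except the passage through an onset. There a center manifold has a similar stable foliation, so we may work on that manifold.

Write $X=X_j$. On the center manifold the vector field vanishes when $X=b=0$, so it has the form $XW_1+bW_2$. At the onset $Z_j=X$ to first order, and Eq. (1) gives

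$$W_1X=0,\qquad W_1^2X=\nu>0,\qquad W_2X=y_j>0 .$$

Hence $X$ has a nondegenerate minimum $h$ on each orbit of $W_1$. Choose coordinates $(u,h,\mathbf s)$ with $X=h+u^2$ and $\mathbf s$ constant on these orbits. After a change of time,

$$\dot u=R:=h+u^2+bK_0,\qquad \dot h=bG,\qquad \dot{\mathbf s}=bG\mathbf H,$$

with smooth $K_0,G,\mathbf H$ and $G>0$. For $b=0$ the only orbit leaving the onset is $h=0$, $u>0$. This is the burst.

Fix a small $\varrho$. Use $u\in[-\varrho,\varrho]$ as time, and put $\lambda=dh/du=bG/R$. The orbit enters along the slow manifold, where $h=-\varrho^2+O(b)$, $\lambda=2\varrho+O(b)$, and variations satisfy $\delta h=O(b)$.

Whenever $\lambda\ge1$ we have $dR/du=\lambda+2u+O(b)(1+\lambda)>0$. So $R\ge b\min G$ throughout, and $\lambda$ is bounded. Also $\lambda=O(b)$ once $h\ge\varrho^2$. Therefore $0<R\le4\varrho^2$, and $h\ge-O(b)$ for $u\ge0$.

Put $\boldsymbol\sigma=\delta\mathbf s-\mathbf H\,\delta h$. Since $b/R=\lambda/G$ is bounded, the variational equations give

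$$\frac{d\,\delta h}{du}=-\frac{\lambda}{R}\,\delta h+\lambda\,O(|\delta h|+|\boldsymbol\sigma|),\qquad \frac{d\boldsymbol\sigma}{du}=O(|\delta h|+|\boldsymbol\sigma|).$$

The first equation shows that $|\delta h|$ decreases whenever it exceeds a constant times $\varrho^2|\boldsymbol\sigma|$. The second then shows that $\boldsymbol\sigma$ changes by a relative amount $O(\varrho)$. The passage therefore preserves $\mathbf s$ and sends $h$ to zero, with a $C^1$ error $O(\varrho)+O(b)$.

For $u\ge\varrho$ we have $R\ge\varrho^2/2$, so the perturbation is regular. For $u\le-\varrho$ the limiting motion is $d\mathbf s/du=-2u\mathbf H$, which is smooth up to $u=0$. Let $b,D\to0$ and then $\varrho\to0$. ∎

## III. Isolated Bursts and Their Relation to Stress Serrations

We first determine $P$. From now on, $m>0$ and $c>0$ are arbitrary, and $a/c>2$ is fixed sufficiently close to 2. Unless stated otherwise, $C$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $a,c,m$. Put $V=P-Q$. Primes on $P,Q,V$ denote derivatives in $p$.

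**Lemma 2.** *There are constants $p_*>2a$, $M_1$ and $M_2$ such that the following holds for small $\kappa$, with some $p_\kappa=p_*+O(\kappa)$. Let*

$$J=[p_\kappa-2M_1\kappa,\ p_\kappa+M_2\sqrt\kappa],\qquad J_1=[p_\kappa-M_1\kappa,\ p_\kappa+M_2\sqrt\kappa].$$

*Finitely many points divide $J$ into $n_b=O(\kappa^{-1/2})$ branches. On each branch $P$ is defined, takes values in $J_1$, and satisfies*

$$Q\le\min(p,p_\kappa)-\kappa/C,\qquad 0<V\lesssim\sqrt\kappa,\tag{3}$$

$$-VV'\asymp1,\qquad Q'=\frac{\kappa g(Q)}{\nu(Q)}V'+O(1).\tag{4}$$

*In particular $|P'|\gtrsim\kappa^{-1/2}$ and $|Q'|\le|P'|$. Moreover, there are disjoint compact intervals $I_1<I_2<I_3$, each inside a branch, that $P$ maps onto one interval $J_0\subset J_1$. The left end of $J_0$ is $p_\kappa$, and its interior contains all three.*

*Proof.* *Step 1: an oscillator equation.* Rescaling the variables and time sets $c=1$ and only replaces $g$ by another positive function. Put $v=p-a-y-X$ and $\zeta=Z/X$. The burst obeys

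$$\dot X=Xv,\qquad \dot v=X(p-a-\kappa g-2X-2v-a\zeta),$$
$$\dot\zeta=1-(1+v)\zeta,\qquad \dot p=-\kappa gX .$$

Near $X=v=\kappa=0$, $\zeta=1$, $a=2$, $p=4$, there is a center manifold $\zeta=\Xi(X,v,p;a,\kappa)$ of any desired finite smoothness. On it we divide the vector field by $X$, and denote the derivative in the new time $s=\int X\,dt$ by a prime on $X$ and $\Xi$. The new flow is regular across $X=0$, and $X'=v$. A burst starts at $X=v=0$. It ends at the next zero of $X$, where $p=Q$ and $v=-V$.

Take $\kappa=0$ first. Put $a-2=\delta^2$ and $\mu=p-2a$, and let $X,v,\mu=O(\delta)$. Invariance of the manifold reads $\Xi=1-(X\Xi)'$. Each iteration of this identity gains one order in $\delta$, and we obtain

$$X''+2X-\mu+a(XX')'=\delta^2X'+a\big(X(XX')'\big)'+O(\delta^4).\tag{5}$$

*Step 2: a grazing loop.* Multiplied by $(1+aX)X'$, the left side of Eq. (5) is the derivative of

$$\mathcal E=\tfrac12(1+aX)^2X'^2+\int_0^X(2z-\mu)(1+az)\,dz .$$

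To leading order $X=A-B\cos\sqrt2s$, with $A=\mu/2$ and minimum $h=A-B$. The averages over one turn are

$$\langle X'^2\rangle=B^2,\qquad \langle XX''X'^2\rangle=-\tfrac12B^4,\qquad \langle X^2X''^2\rangle=2A^2B^2+\tfrac32B^4 .$$

One integration by parts gives

$$\Delta\mathcal E=\sqrt2\pi B^2(\delta^2-4A^2-2B^2)+O(\delta^5).$$

At a minimum, $\partial\mathcal E/\partial h=-2B(1+O(\delta))$. The next minimum is therefore

$$H(h,p)=h-\frac{\pi}{\sqrt2}B(\delta^2-4A^2-2B^2)+O(\delta^4).$$

The remainder is smooth in $h/\delta$ and $A/\delta$. So $H(0,p)$ has a simple zero $p_*$, at $A\simeq\delta/\sqrt6$. There

$$\partial_pH\simeq3\sqrt2\pi A^2>0,\qquad 1-\partial_hH\simeq2\sqrt2\pi A^2\in(0,1).$$

We now fix $\delta$.

*Step 3: counting the turns.* For small $\kappa$, the heights $h_i$ and stresses $\pi_i$ of successive minima satisfy

$$h_{i+1}=H(h_i,\pi_i),\qquad \pi_{i+1}=\pi_i-\kappa\Theta(h_i,\pi_i),\qquad (h_0,\pi_0)=(0,p).$$

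Here $H$ and $\Theta$ depend smoothly on $\kappa$. The bounds $\Theta>0$, $\partial_pH>0$ and $0<\partial_hH<1$ hold uniformly. The burst ends just before the first negative minimum $h_k$.

Let $\ell(p)$ be the fixed point of $H(\cdot,p)$. It increases with $p$, and we call its zero $p_\kappa$. If $p<p_\kappa$, then $k=1$ and $-h_1\asymp p_\kappa-p$.

If $p\ge p_\kappa$, contraction in $h$ gives $h_i\le\ell(\pi_i)+C\kappa$. Thus $h_i\ge0$ forces $\pi_i\ge p_\kappa-C\kappa$, and so $k=O(\kappa^{-1/2})$. From $H(0,\pi_{k-1})\le h_k<0$ we get

$$p_\kappa-C\kappa\le\pi_{k-1}<p_\kappa,\qquad |h_k|\lesssim\kappa .$$

Differentiating the recursion over $O(\kappa^{-1/2})$ steps gives

$$d\pi_i/dp=1+O(\sqrt\kappa),\qquad dh_i/dp\asymp1\quad(i\ge1).\tag{6}$$

Each value of $k$ therefore defines an interval of $p$. These intervals are the branches.

*Step 4: the end of the burst.* Use $v$ as time from the end of the burst to the minimum $h_k$. Since $dv/ds=\nu(Q)+O(V)$ there,

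$$h_k=-\frac{V^2}{2\nu(Q)}+O(V^3),\qquad \pi_k=Q-\frac{\kappa g(Q)V}{\nu(Q)}+O(\kappa V^2),$$

with remainders smooth in $(V,Q)$. This gives Eq. (3). Differentiating and using Eq. (6) gives Eq. (4).

Choose $M_1$ so that $Q\ge p_\kappa-M_1\kappa$ for $p\ge p_\kappa-\kappa$. For smaller $p\in J$ we have $V\gtrsim\sqrt\kappa$, so $P>p_\kappa$. Then choose $M_2$ so that $P\le p_\kappa+M_2\sqrt\kappa$. The bounds used here do not depend on $M_2$ once $\kappa$ is small.

*Step 5: three full branches.* Let $z_k$ be the zero of $h_k$, so that $z_1=p_\kappa$. For $k=1,2,3$ and $p=z_k$ we have $p_\kappa-\pi_k\asymp\kappa$, and hence $-h_{k+1}\asymp\kappa$. By Eq. (6), $z_{k+1}-z_k\asymp\kappa$. On $(z_k,z_{k+1})$ the function $P$ decreases from above $p_\kappa+\sqrt\kappa/C$ to below $p_\kappa$. Take $J_0=[p_\kappa,z_4+\kappa]$, and let $I_k$ be its preimage in this branch. ∎

We now place these bursts on the lattice. For the rest of the paper, $\kappa$ is small depending on $N$, and $E$ is large depending on $N$ and $\kappa$.

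Consider a reloading that ends with an onset at site $l$. Put $w=w_l$ and

$$\mathcal D=-\frac{dw}{d\tau}=f_l+\kappa g\Big(E/p-\sum_ix_i\Big).$$

All gaps are $O(\sqrt\kappa)$, so $f_i\asymp x_i\asymp1/w_i$ and $\partial f_i/\partial w_i\asymp-w_i^{-2}$. The thresholds solve the same scalar equation and so keep their order. Since $N\kappa$ is small, $\mathcal D\ge f_l/2+\kappa gE/p$. Hence

$$\frac{dq_i}{dw}=r_i:=\frac{f_i}{\mathcal D},\qquad 0<r_i\le r_l\le\frac{C}{1+\kappa Ew}.\tag{7}$$

In one reloading, each threshold therefore falls by at most

$$\Gamma=\frac{C\log E}{\kappa E}.\tag{8}$$

We take $E$ so large that $N\Gamma\ll\kappa$.

Because $p=q_l-w$, the stress never falls by more than $\Gamma$ during a reloading, and its peak is within $\Gamma$ of the next onset value. A burst lowers it by at least $\kappa/C$. Bursts and stress drops are thus in one-to-one correspondence.

**Lemma 3.** *If all thresholds start in $J_1$, they remain in $J$ along any regular orbit. There is a number $T=T(N,\kappa,E)$ such that every site bursts at least once in any $T$ successive onsets.*

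*Proof.* Suppose the threshold of site $i$ falls below $J_1$. Any other site that bursts afterwards is reset into $J_1$, and so stays above site $i$. Hence site $i$ bursts within $N$ onsets, having fallen at most $N\Gamma\le M_1\kappa$ below $J_1$. This proves the first claim.

Next, $n$ bursts lower the stress by at least $n\kappa/C$ in total. The stress is bounded, and it rises at a rate at most $C\kappa E$. So the elapsed time $\tau$ grows at least linearly in $n$. An idle threshold falls at a rate $f_i\gtrsim1$ and cannot leave $J$. This bounds the wait. ∎

## IV. Spatio-temporal Dynamics of the Model

We now count the unstable directions, first in the burst limit and then for Eq. (1) itself.

**Theorem 1.** *Lebesgue-almost every onset state with thresholds in $J_1$ has an infinite regular orbit. There are constants $C_0>0$ and $\Lambda>1$, depending on the parameters, such that along every such orbit*

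$$|DF^n\xi|\ge C_0\Lambda^n|\xi|\qquad\text{for all }\xi\in\mathbb R^N,\ n\geq 0 .$$

*Thus all $N$ Lyapunov exponents of $F$ are positive.*

*Proof.* Let $\xi$ and $\hat\xi$ be the variations of $\mathbf q$ at onsets $n$ and $n+1$. Put $j=j_n$ and $l=j_{n+1}$. The reloading between these onsets runs from $w=w_0$ to $w=0$. Let $\chi(w)$ be the variation of $\mathbf q$ at fixed $w$. Then $\chi(0)=\hat\xi$, and we write $\chi^0=\chi(w_0)$.

*Step 1: the reloading.* At fixed $w$ we have $\delta p=\chi_l$ and $\delta w_i=\omega_i:=\chi_i-\chi_l$. Put

$$\beta_i=-\frac1{\mathcal D}\frac{\partial f_i}{\partial w_i}>0,\qquad \sigma=\sum_{i\ne l}\beta_i|\omega_i|,\qquad S=\int_0^{w_0}\sigma\,dw .$$

Then $\delta f_i=-\mathcal D\beta_i\omega_i+O(f_i|\chi_l|)$ and $\delta\mathcal D/\mathcal D=O(|\chi_l|+\kappa\sigma)$. Equation (7) gives

$$\frac{d\chi_i}{dw}=-\beta_i\omega_i+O(|\chi_l|+\kappa\sigma),$$

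where the first term is absent for $i=l$. By Gronwall's inequality, $\sup|\chi_l|\lesssim|\hat\xi_l|+\kappa S$. It follows that

$$\sum_i|\omega_i(w_0)|\le\sum_i|\omega_i(0)|-S+CN(|\hat\xi_l|+\kappa S).$$

For small $N\kappa$, and with $K$ a suitable constant multiple of $N$, we obtain

$$\sum_i|\chi_i^0|+|\chi_l^0|\le\sum_{i\ne l}|\hat\xi_i|+K|\hat\xi_l|-\frac S2,\tag{9}$$

$$|\chi^0_i-\hat\xi_i|\lesssim S+|\hat\xi_l| .\tag{10}$$

These estimates stay uniform when two thresholds nearly coincide.

*Step 2: the burst.* Put $Y=|\chi^0_j|+|\chi^0_l|$ and $\varepsilon=C/(\kappa^2E)$. We claim that

$$|\xi_j|\lesssim\sqrt\kappa\,Y,\qquad |\chi_i^0-\xi_i|\le\varepsilon Y\quad(i\ne j).\tag{11}$$

After the burst the variation is $\xi^+$, with $\xi_j^+=P'\xi_j$ and the other components unchanged. Also

$$\delta w_0=\xi_l^+-Q'\xi_j,\qquad \chi_i^0=\xi_i^+-r_i(w_0)\,\delta w_0 .$$

Suppose $l\ne j$. Then $w_0\gtrsim\kappa$ by Eq. (3), so every $r_i(w_0)\lesssim1/(\kappa^2E)$. Since $|Q'|\le|P'|$, we have $|\delta w_0|\le|\xi_l^+|+|\xi_j^+|$. Substituting for $\xi^+$ gives $|\delta w_0|\le2Y$. Equation (11) now follows from $|P'|\gtrsim\kappa^{-1/2}$.

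Suppose $l=j$. Then $w_0=V$ and $\delta w_0=V'\xi_j$. The other gaps are at least $\kappa/C$, so

$$\mathcal A:=\kappa g\Big(E/p-\sum_{i\ne j}x_i\Big)\asymp\kappa E .$$

At $w_0$ we have $\mathcal D=x_j(\nu+2V)+\mathcal A$ and $1-r_j=(\mathcal A-\kappa gx_j)/\mathcal D$. By Eq. (4),

$$\chi_j^0=\Big[\Big(1-r_j+\frac{\kappa g}{\nu}\Big)V'+O(1)\Big]\xi_j,\qquad 1-r_j+\frac{\kappa g}\nu\ge\frac{\mathcal A}{\mathcal D}.$$

Moreover $\mathcal A|V'|/\mathcal D\gtrsim(V+1/\mathcal A)^{-1}\gtrsim\kappa^{-1/2}$, which dominates the $O(1)$ term. This gives the first part of Eq. (11). For $i\neq j$ we also get

$$|\chi_i^0-\xi_i|=\frac{f_i}{\mathcal D}|V'\xi_j|\le\frac{2f_i}{\mathcal A}|\chi_j^0|,$$

which gives the second part.

*Step 3: a growing norm.* At onset $n$ use the norm $\|\xi\|_n=\sum_{i\ne j_n}|\xi_i|+K|\xi_{j_n}|$. When $K\sqrt\kappa$ and $N\varepsilon$ are small, Eq. (11) gives

$$\|\xi\|_n\le\sum_{i\ne j}|\chi_i^0|+\frac Y2=\sum_i|\chi^0_i|+|\chi_l^0|-\frac Y2 .$$

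Together with Eq. (9), this gives

$$\gamma_n:=\|\hat\xi\|_{n+1}-\|\xi\|_n\ge\tfrac12(S+Y)\ge0 .$$

By Eqs. (10) and (11), the component at the bursting site is $O(\gamma_n)$. Every other component changes by $O(\gamma_n+\gamma_{n+1})$ in this step. Each site bursts within $T$ onsets, so every component at onset $n$ is $O(\gamma_n+\dots+\gamma_{n+T})$. The norm therefore grows by a fixed factor greater than one in every $T+1$ steps.

Finally, $F$ is undefined only when the stress is an endpoint of a branch or when two thresholds tie. These states form a null set. Elsewhere $F$ is a local diffeomorphism, so their preimages are also null. ∎

By Lemma 1, solutions of Eq. (1) and their derivatives follow these orbits for any fixed number of bursts once $b$ and $D$ are small. We next construct solutions that do so for all time.

A *schedule* is a bi-infinite sequence of *runs* of $L$ bursts each. Every run is assigned to one site, and each successive block of $N$ runs uses the $N$ sites in an arbitrary order. Every burst carries a symbol $k_n$. In each run the first symbol is 3, the next $L_0$ symbols are 1, and the rest are chosen freely from $\{1,2\}$.

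By Lemma 2 there is exactly one orbit $\tilde p_{n+1}=P(\tilde p_n)$ with $\tilde p_n\in I_{k_n}$ for all $n$. It does not depend on the order of the sites.

**Theorem 2.** *Let $\theta>0$. For every sufficiently large $E$ there are $L_0\ge1/\theta$, $L\ge L_0/\theta$ and $b_*>0$ with the following property. For $0<b<b_*$, $0\le D<b_*$ and $d=\kappa Nb$, Eq. (1) has a compact hyperbolic invariant set, with positive densities, on which:*

*(a) Every ergodic invariant measure has $N$ positive Lyapunov exponents, one zero exponent and $2N$ negative ones. Its Lyapunov dimension satisfies $N+1<D_L<N+2$.*

*(b) Every schedule is realized by a solution whose bursts occur at the prescribed sites. For all $n$, the stress peak before burst $n$ is within $\theta$ of $\tilde p_n$.*

*Proof.* In this proof, constants may depend on $N$ and $\kappa$. Let $q^\flat\in I_3$ be the point with symbols $3111\ldots$. Fix a small $\eta$ and put $L=\lceil\eta E\rceil$. We first construct an orbit of $F$ backward in time.

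*One backward step.* Suppose the state at onset $n+1$ is known and lies well inside $J_0$. Integrate Eq. (7) from $w=0$ upward. The thresholds move by at most $\Gamma$. By Eqs. (3) and (7), for each $p\in I_{k_n}$ the stress reaches $Q(p)$ at a unique $w_0(p)$, which is continuous in $p$. Since $P(I_{k_n})=J_0$, the intermediate value theorem gives a point $p_n\in I_{k_n}$ with

$$q_{j_n}(w_0(p_n))=P(p_n).$$

Replacing this threshold by $p_n$ gives the state at onset $n$, provided that the other thresholds exceed $p_n$.

*The idle sites.* Suppose the idle thresholds lie near $q^\flat$. Inside a run each reloading ends in $I_1\cup I_2$, so the idle gaps are bounded below. By Eq. (7), such a reloading moves each idle threshold by an amount between $c_1/E$ and $c_2/E$, where $c_1,c_2>0$ do not depend on $\eta$ or $E$. The reloading between two runs moves it by at most $\Gamma$. So, for large $E$, an idle threshold rises by between $c_1\eta/2$ and $2c_2\eta$ when we go back through one run.

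Put $\eta'=c_1\eta/8$. We claim that, at the first onset of every run, the bursting site is within $\eta'$ of $q^\flat$ and all other sites lie in $[q^\flat+3\eta',\,q^\flat+C\eta]$. Start at a distant future run with the bursting site at $q^\flat$ and the others at $q^\flat+3\eta'$, and argue by backward induction.

Inside a run, $|P(p_n)-p_{n+1}|\le\Gamma$. The inverse branches of $P$ contract by at least a factor of two. So the first onset of the run is within $2^{-L_0}|J_0|+\Gamma$ of $q^\flat$, which is less than $\eta'$ for large $L_0$ and $E$. Each idle site has risen by at least $4\eta'$ from a level of at least $q^\flat-\eta'$, which gives the lower bound. No site is idle for more than $2N-2$ runs, which gives the upper bound.

These bounds also show that the prescribed site is the lowest at every onset, with a uniform margin. Let the starting run recede to infinity and take a convergent subsequence. This gives a bi-infinite regular orbit with the prescribed schedule.

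Between runs, $|P(p_n)-p_{n+1}|\le C\eta$. Contraction of the inverse branches then gives $|p_n-\tilde p_n|\le C\eta$ for all $n$. Choose $\eta$ so that this is less than $\theta/2$.

*Persistence.* The orbits satisfying these bounds form a compact regular family. The estimates of Theorem 1 apply to it. The tangent space of each $3N$-dimensional section splits into the range of $D\iota$ and the kernel of $D\Psi$. The map $\iota\circ\Psi$ expands the first space, of dimension $N$, and annihilates the second, of dimension $2N$.

We use the shadowing and roughness theorems for noninvertible maps [13]. They state that an orbit with a uniform exponential dichotomy continues uniquely under $C^1$-small perturbations, with the same dimensions and nearly the same rates. By Lemma 1 they apply here, and they give the hyperbolic set and part (b).

As $b,D\to0$, the contraction per burst becomes arbitrarily strong while the expansion stays bounded. The sum of the first $N+2$ exponents is then negative, which gives part (a). Finally, $X_i$ and $Z_i$ are positive during reloading, where they are close to $bx_i$, and Eq. (1) preserves positivity. ∎

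## V. Time Series Analysis of the Stress

It remains to say when the stress of a general orbit follows $P$. Define the *defect*

$$e_n=P(p_n)-p_{n+1},$$

and let $\Gamma_n$ be the total fall of all thresholds during the reloading after burst $n$. The following result does not need the parameter restrictions of Sec. III.

**Theorem 3.** *Let $a,c,m,\kappa,N,E$ be arbitrary. Along any infinite regular orbit of the burst limit with bounded thresholds and $p>2a$,*

$$e_n\ge0,\qquad \lim_{\mathcal N\to\infty}\frac1{\mathcal N}\sum_{n<\mathcal N}(e_n-\Gamma_n)=0 .\tag{12}$$

*For the orbits of Theorem 1, the mean defect is at most*

$$N\Gamma=\frac{C\log(N\dot\epsilon_a)}{\kappa\,\dot\epsilon_a}.\tag{13}$$

*Proof.* Since $p>2a$, thresholds fall during reloading. The next onset value is the lowest threshold, so it cannot exceed $P(p_n)$. Hence $e_n\ge0$.

Let $U_n$ be the sum of the thresholds at onset $n$. Then $U_{n+1}-U_n=P(p_n)-p_n-\Gamma_n$, so

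$$e_n-\Gamma_n=(U_{n+1}-p_{n+1})-(U_n-p_n).$$

The right side telescopes and its terms are bounded. Equation (13) follows from $\Gamma_n\le N\Gamma$. ∎

By Eq. (2), $\Gamma_n=\sum_j\int(2y_j-p)\,x_j\,d\tau$. This is a weighted measure of the creep strain that accumulates between bursts. Because the defect has one sign, the stress follows $P$ in the mean if and only if this quantity is small in the mean.

We now turn to the Grassberger–Procaccia correlation integral [14]. Let $\mathcal C(r,d_E)$ be the fraction of pairs of delay vectors $(p_n,\dots,p_{n+d_E-1})$ that lie within distance $r$ in the maximum norm. We take the lower limit as the length of the series grows.

**Corollary.** *For every orbit of Theorem 1, every embedding dimension $d_E$ and every $r\ge2d_EN\Gamma$,*

$$\mathcal C(r,d_E)\ge\frac1{4\,n_b^{\,d_E-1}\lceil|J|/r\rceil}.\tag{14}$$

*Proof.* By Eq. (13) and Markov's inequality, at least half of the delay vectors have all their defects in $[0,r]$. Group these vectors by the branches of their first $d_E-1$ entries, and by the interval of length $r$ that contains their last entry.

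For two vectors in one group, $|p_i-p_i'|\le\frac12(|p_{i+1}-p_{i+1}'|+r)$. So they are within distance $r$ of each other. There are at most $n_b^{d_E-1}\lceil|J|/r\rceil$ groups, and the Cauchy–Schwarz inequality gives Eq. (14). ∎

Thus $\mathcal C(r,d_E)$ is at least a constant times $r$ for $2d_EN\Gamma\le r\le|J|$, and the constant does not depend on the strain rate. As $\dot\epsilon_a$ grows, this range covers arbitrarily many decades. The mean slope of $\log\mathcal C$ against $\log r$ across it is at most $1+o(1)$.

For Eq. (1) itself, Theorem 2 gives a two-sided statement. Choose the free symbols by tossing a fair coin, and the order of the sites in any way. The fixed symbols occupy a fraction $O(\theta)$ of the series. As $\theta\to0$, part (b) shows that the distribution of delay vectors of stress peaks converges weakly to that of the fair-coin measure on the Cantor set of $P$ in $I_1\cup I_2$. The correlation integrals therefore converge at every continuity point $r>0$.

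For that measure, two points share their first $n$ symbols with probability $2^{-n}$. If they do, their distance is $O((\min|P'|)^{-n})$. If they do not, it is at least a constant times $(\max|P'|)^{-n}$. The extrema are taken over $I_1\cup I_2$. The delay map is bi-Lipschitz on the Cantor set, so for every $d_E$ the lower and upper correlation dimensions $D_2$ satisfy

$$0<\frac{\log2}{\log\max|P'|}\le D_2\le\frac{\log2}{\log\min|P'|}<1 .$$

The same solutions lie in a set whose Lyapunov dimension exceeds $N+1$.

## VI. Summary and Conclusions

We have proved that the AK equations can have $N$ positive Lyapunov exponents while the stress peaks follow a chaotic one-dimensional map to any prescribed accuracy. Bursts and stress drops are then in one-to-one correspondence, and the order in which the sites burst is nearly invisible in the stress.

In the burst limit, the $N$ positive exponents and the projection both hold for almost every initial state in a trapping region. They therefore describe the long-time motion from those states. The approximate closure of Ref. [6] is replaced by the map $P$ with the error bound (13). The conjecture of Ref. [6] holds for this model under one further condition, namely that little creep occurs between bursts. The sum rule (12) shows that this condition is also necessary for the stress to follow $P$.

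The results have three limitations.

1. Chaos is proved for $a/c$ slightly above 2 and small $D$, whereas Ref. [6] used $a/c=10$ and $D=0.25$. Our dimensions refer to the sequence of stress peaks. We do not derive the value 2.15 reported there for the continuous signal.
2. The parameters are chosen after $N$, so this is not a thermodynamic limit at fixed parameters. One value of $\kappa$, and hence one map $P$, does serve all $N$ up to any given bound.
3. For $b>0$, the invariant sets of Theorem 2 are of saddle type. Typical solutions are controlled for any fixed number of bursts as $b,D\to0$, but not for infinite time. Such control would require an analysis of near-ties between sites and of bursts near the ends of the branches.
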